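\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{rem}{Remark}

\numberwithin{equation}{section}
\newcommand{\cp}{\mathbb{CP}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arccosh}{arccosh}

\begin{document}

\title[The optimal order of pinching]{The optimal order of pinching for the mean curvature flow of symplectomorphisms of complex projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
There is an absolute constant $c>0$ such that the mean curvature flow carries every $(1+c/\log n)$-pinched symplectomorphism of $\cp^n$, $n\ge2$, through symplectomorphisms to a biholomorphic isometry. The pinching constant known before was $1+O(n^{-1/2})$. The order $1/\log n$ is optimal: the statement fails for a $(1+(\pi+o(1))/\log n)$-pinched map.
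\end{abstract}

\maketitle

\section{Introduction}

The graph of a symplectomorphism $f$ of a K\"ahler manifold $(M,g,\omega)$ is a Lagrangian submanifold $\Sigma$ of $(M\times M,\omega\oplus-\omega)$. When $M$ is compact and $g$ is Einstein, the mean curvature flow $\Sigma_t$ of $\Sigma$ stays Lagrangian \cite{sm1}. It therefore moves $f$ through symplectomorphisms until $\Sigma_t$ becomes singular or stops being a graph. Wang \cite{wa1} showed that neither happens on $\cp^1$. On $\cp^n$, Medo\v s and Wang \cite{mw} reached the same conclusion for maps whose bi-Lipschitz constant is close to $1$, within a margin that is $O(n^{-1/2})$.

This paper determines the true order of that margin, which is $1/\log n$. From now on $g$ and $\omega$ are the Fubini--Study metric and its K\"ahler form.

\begin{dfn}[\cite{mw}]
For $\Lambda\ge1$, a symplectomorphism $f$ of $\cp^n$ is \emph{$\Lambda$-pinched} when $\Lambda^{-2}g\le f^*g\le\Lambda^2g$.
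\end{dfn}

\begin{thm}\label{main}
There is an absolute constant $c>0$ with the following property. For $n\ge2$ define $\Lambda(n)$ by
\[
\log\Lambda(n)=\max\Big\{\frac{c}{\log n},\ \arccosh 2^{1/(2n)}\Big\}.
\]
Let $f$ be a $\Lambda$-pinched symplectomorphism of $\cp^n$ with $\Lambda<\Lambda(n)$, and let $\Sigma_t$ be the mean curvature flow of its graph. Then:

1) $\Sigma_t$ develops no singularity in finite time.

2) Every $\Sigma_t$ is the graph of a symplectomorphism $f_t$.

3) As $t\to\infty$, the maps $f_t$ tend in $C^\infty$ to a biholomorphic isometry.
\end{thm}

\begin{cor}\label{isotopy}
For an absolute constant $c>0$ and all $n\ge2$, every $(1+c/\log n)$-pinched symplectomorphism of $\cp^n$ can be joined to a biholomorphic isometry by a symplectic isotopy.
\end{cor}

Theorem~\ref{main} is sharp up to a constant factor in $\log\Lambda(n)$.

\begin{thm}\label{sharp}
Let $\Lambda_*(n)$ be the supremum of those $\Lambda$ for which 1) and 2) hold for all $\Lambda$-pinched symplectomorphisms of $\cp^n$. Then $\Lambda_*(n)<\infty$ for every $n\ge2$, and
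\[
\limsup_{n\to\infty}\ \log n\cdot\log\Lambda_*(n)\le\pi .
\]
\end{thm}

Thus $\log n\cdot\log\Lambda_*(n)$ lies between two positive absolute constants for all $n\ge2$, whereas $\Lambda_*(1)=\infty$. We have not computed $c$, and we do not know whether $\pi$ is the correct asymptotic constant. The examples for Theorem~\ref{sharp} are Hamiltonian diffeomorphisms, so they do not show that Corollary~\ref{isotopy} is sharp.

Theorem~\ref{main} improves the following result, which we use at the very end of the flow.

\begin{thm}[Medo\v s--Wang \cite{mw}]\label{MW}
For each $n$ there is $\Lambda_1(n)>1$ such that 1)--3) hold for all $\Lambda$-pinched symplectomorphisms of $\cp^n$ with $\Lambda<\Lambda_1(n)$.
\end{thm}

Their constant is given by $\cosh\log\Lambda_1(n)=(\cosh\log\Lambda_0(n))^{1/n}$, where $\Lambda_0(n)$ is the positivity threshold of a quadratic form and $\cosh\log\Lambda_0(2)=\sqrt{8/5}$ \cite[Corollary 5 and Remark 2]{mw}. Restricting the form gives $\Lambda_0(n)\le\Lambda_0(2)$ for $n\ge2$. Hence
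\[
\log\Lambda_1(n)\le\arccosh\,(8/5)^{1/(2n)}=O(n^{-1/2}),
\]
and $\Lambda(n)>\Lambda_1(n)$ in every dimension $n\ge2$.

Lu and Xiao \cite{lx} treated Grassmannians and other Hermitian symmetric spaces with the same constant $\Lambda_1$, and we know of no better constant for $\cp^n$. Recent convergence theorems for the Lagrangian flow concern almost isoclinic, asymptotically conical submanifolds of $\C^n$ \cite{lw}, or submanifolds with a free action of cohomogeneity one \cite{fkw}. They do not cover the present problem. For $n=2$ the conclusion of Corollary~\ref{isotopy} holds without pinching, by Gromov's theorem \cite{gr}. Theorem~\ref{sharp} shows that the graphical flow alone cannot recover this.

The loss of $n^{-1/2}$ in \cite{mw} arises because the preserved quantity, the Jacobian $*\Omega$ of the projection to the first factor, is a product over all singular values. We work with operator norms until the flow has made this product close to its maximum. The argument has five steps.

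Step 1. We lift $f$ to a bi-Lipschitz map of $\C^{n+1}$, and the flow to a Legendrian flow in a round sphere. If $f$ is $e^\epsilon$-pinched, then at every point and scale its lift is within $C\epsilon\log n$ of a unitary map. (\S2)

Step 2. We prove that $\log*\Omega$ is a supersolution of the heat equation whenever $\Lambda<1+\sqrt2$, in all dimensions. This gives a continuation criterion and the second term in the definition of $\Lambda(n)$. (\S3.1)

Step 3. We prove dimension-free gradient estimates for the heat equation along the lifted flow. With them we show that the flow soon brings the lift $C^1$-close to a single unitary map, and keeps it there for one unit of time. (\S3.2 and \S3.3)

Step 4. During that unit of time the deficit of $*\Omega$ decays at a rate proportional to $n$. After it, Step 2 applies forever. (\S3.4)

Step 5. For Theorem~\ref{sharp} we twist $\cp^n$ around a quadric, slowly, over roughly the scales between $n^{-1/2}$ and $1$. (\S4)

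\section{Preliminaries}

Throughout, $n\ge2$ and $N=2n+1$. The letters $C$ and $c$, with or without subscripts, denote positive constants that are \emph{independent of $n$}. We write $\|\cdot\|$ for the operator norm of a linear or multilinear map, $|\cdot|$ for the Euclidean or Hilbert--Schmidt norm, and $\langle\cdot,\cdot\rangle$ for real inner products. Evolving submanifolds are parametrized with normal velocity, and $\Box=\partial_t-\Delta$. We call the flow \emph{graphical} on a time interval if it is smooth there and consists of graphs of symplectomorphisms.

\subsection{Singular values and the lift of a symplectomorphism}

Scaling the metric only rescales time. We take $M=\cp^n$ to be the Riemannian quotient of the sphere $\Sp\subset\C^{n+1}$ of radius $1/\sqrt2$. Its holomorphic sectional curvature is $8$ and its Einstein constant is $4(n+1)$.

Let $f$ be a symplectomorphism of $M$. By \cite[Proposition 1 and Corollary 2]{mw}, there are orthonormal bases $\{a_j,Ja_j\}$ at $p$ and $\{\tilde a_j,J\tilde a_j\}$ at $f(p)$, and numbers $\tau_j\ge0$, such that
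\begin{equation}\label{svd}
Df(a_j)=e^{\tau_j}\tilde a_j,\qquad Df(Ja_j)=e^{-\tau_j}J\tilde a_j,\qquad j=1,\dots,n.
\end{equation}
So $f$ is $\Lambda$-pinched exactly when all $\tau_j\le\log\Lambda$. Put
\[
\Phi=\sum_{j=1}^n\log\cosh\tau_j=-\log(2^n{*\Omega})\ge0 .
\]
The volume forms of $\Sigma$ and $M$ are related by $d\mu=2^ne^\Phi\,dv$.

Since $f$ preserves the curvature of the Hopf bundle $\Sp\to M$ and $M$ is simply connected, $f$ lifts to a bundle automorphism $F$ that preserves the connection. It is unique up to a constant phase. Extend $F$ to $\C^{n+1}$, homogeneously of degree one. For $z\ne0$, the differential $DF(z)$ sends $z,iz$ to $F(z),iF(z)$ and acts on their orthogonal complement as $Df$ does. Thus $F$ preserves the form $\langle iz,dz\rangle$, and $F$ is a $\Lambda$-bi-Lipschitz bijection of $\C^{n+1}$ if $f$ is $\Lambda$-pinched.

Let $\Gamma$ be a standard Gaussian vector in $\R^{N+1}=\C^{n+1}$, and set $F^r(x)=\mathbb E\,F(x+r\Gamma)$ for $r\ge0$.

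\begin{lem}\label{approx}
Let $f$ be $e^\epsilon$-pinched, with $\epsilon\log N$ below a small absolute constant. For all $x\in\C^{n+1}$ and $r,s>0$:

(a) $|F^r-F|\le Cr\sqrt N$, $\|DF^r\|\le2$, $\|D^2F^r\|\le C\epsilon/r$ and $\|D^3F^r\|\le C\epsilon/r^2$.

(b) $\|DF^r(x)-DF^s(x)\|\le C\epsilon\,(\log N+|\log(r/s)|)$.

(c) There is a unitary map $U=U(x,r)$ such that
\[
\|DF^r(x)-U\|\le C\epsilon\log N,\qquad |F(x)-Ux|\le C\epsilon|x|\log N .
\]
\end{lem}

The proof is in the Appendix. The lemma is a symplectic variant of John's rigidity theorem \cite{jo}. In the Euclidean setting the logarithmic dependence on the dimension is due to Kalton \cite{ka}, and its necessity to Matou\v skov\'a \cite{ma}.

\subsection{Geometry of the lifted graphs}

Suppose the flow is graphical on a time interval starting at $0$, and choose lifts $F_t$ of $f_t$ smoothly in $t$, with $F_0=F$. Give $\C^{n+1}\times\C^{n+1}$ the complex structure $\cJ(x_1,x_2)=(ix_1,-ix_2)$. The graph $P_t\subset\Sp\times\Sp$ of $F_t|_{\Sp}$ is an $N$-dimensional submanifold of the unit sphere, and the cone over it is Lagrangian for $\cJ$.

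Let $X=(X_1,X_2)$ be the normal parametrization of $P_t$ by $P=P_0$, and let $\hat g$ be the induced metric. The map $X$ commutes with the circle action generated by the unit field $\xi=(iX_1,iX_2)$. The projection $P_t\to\Sigma_t$ is a Riemannian submersion with geodesic fibres. The next lemma says that $P_t$ is a Legendrian mean curvature flow, as in \cite{sm2}.

\begin{lem}\label{lift}
The map $X$ covers the normal parametrization of $\Sigma_t$, and $\Box X=NX+\sigma\cJ X$ for a circle-invariant function $\sigma$.
\end{lem}

\begin{proof}
The tangent space of $P_t$ is spanned by $\xi$ and the horizontal lift of $T\Sigma_t$. Its normal space in the unit sphere is spanned by $\cJ X$, by $\cJ\xi=(-X_1,X_2)$ and by the horizontal lift of the normal space of $\Sigma_t$. Let $\hat H$ be the mean curvature of $P_t$ in the unit sphere, so that $\Delta X=\hat H-NX$. The Lagrangian condition gives $\langle\hat H,\cJ X\rangle=0$. By \eqref{svd},
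\[
\langle\hat H,\cJ\xi\rangle=|dX_1|^2-|dX_2|^2=\sum_j\Big(\frac{1-e^{2\tau_j}}{1+e^{2\tau_j}}+\frac{1-e^{-2\tau_j}}{1+e^{-2\tau_j}}\Big)=0 .
\]
The orbits of $\xi$ are great circles, so the horizontal part of $\hat H$ is the lift of the mean curvature $H$ of $\Sigma_t$. The velocity $\partial_tX$ is normal to $P_t$ and tangent to $\Sp\times\Sp$, hence orthogonal to $\cJ\xi$. Its projection to $M\times M$ is normal to $\Sigma_t$, and so equals $H$. Therefore $\partial_tX=\hat H+\sigma\cJ X$.
\end{proof}

Pinching gives no bound on $\sigma$, so we remove it by a change of phase. Let $\varphi$ solve $\Box\varphi=\sigma$ with $\varphi=0$ at $t=0$. It is circle-invariant. Define
\[
\Theta=e^{-\varphi\cJ},\qquad Y=\Theta X=(z,w):P\to\Sp\times\Sp .
\]
Then $w=F(z)$ at $t=0$. We identify $v\in TP$ with $dX(v)$ and write derivatives as subscripts. Let $A$ be the second fundamental form of $P_t$ in the unit sphere; it takes values in $\cJ(TP)$. Differentiating $Y$ gives
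\begin{align}
Y_v&=\Theta(v-\varphi_v\cJ X),\label{dY}\\
\nabla^2Y(v,e)&=B(v,e)-(\langle v,e\rangle+\varphi_v\varphi_e)Y,\label{ddY}\\
\Box Y&=NY+\cE,\label{boxY}
\end{align}
where
\begin{align*}
B(v,e)&=\Theta\big(A(v,e)-\varphi_v\cJ e-\varphi_e\cJ v-\nabla^2\varphi(v,e)\cJ X\big),\\
\cE&=2\cJ\,dY(\nabla\varphi)-|\nabla\varphi|^2Y .
\end{align*}
The subspace $\cT=\Theta(\R X\oplus TP)$ is Lagrangian and contains $Y$, and $B$ takes values in $\cT^\perp=\cJ\cT$.

For a unit vector $v$ put $b=b(v)=|B(v,\cdot)|$. Note that $\langle B,\cJ Y\rangle=-\nabla^2\varphi$. Wherever $|\nabla\varphi|\le1$, the formulas above give
\begin{equation}\label{basic}
\begin{gathered}
\|dY\|\le\sqrt2,\qquad |\nabla^2Y(v,\cdot)|^2\le b^2+4,\qquad|\nabla^2\varphi(v,\cdot)|\le b,\\
|\cE|\le4,\qquad|\cE_v|\le C(b+|\nabla\varphi|).
\end{gathered}
\end{equation}

For a real-linear map $L$ of $\C^{n+1}$ write $\Pi_L(x_1,x_2)=x_2-Lx_1$. Since $Y_\xi=iY$, every constant unitary $U$ satisfies
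\begin{equation}\label{vertical}
|\Pi_UY|=|\Pi_UY_\xi|\le\|\Pi_UdY\| .
\end{equation}

\begin{lem}\label{flat}
Let $U$ be unitary and $m\le1/20$. Suppose that $|\nabla\varphi|\le1$, $|\Pi_UY|\le m$ and $\|\Pi_UdY\|\le m$ at some point. At that point,
\[
|\nabla\varphi|\le2m,\qquad\tau_j\le\min\{Cm,\log2\},\qquad|\Pi_Ux|\ge\tfrac54|x|\quad\text{for }x\in\cT^\perp .
\]
\end{lem}

\begin{proof}
The kernel of $\Pi_U$ is Lagrangian, and $|\Pi_Ux|/\sqrt2$ is the distance from $x$ to it. Hence
\[
|\Pi_Ux|^2+|\Pi_U\cJ x|^2=2|x|^2,\qquad\sqrt2\,|\langle\cJ x,y\rangle|\le|x||\Pi_Uy|+|y||\Pi_Ux| .
\]
For a unit vector $v$ this gives $|\varphi_v|=|\langle\cJ Y,Y_v\rangle|\le2m$. By \eqref{dY}, $|\Pi_U\Theta v|\le4m$. So $|\Pi_Ux|\le5m|x|$ on $\cT$, and $|\Pi_Ux|^2\ge(2-25m^2)|x|^2$ on $\cJ\cT$. Finally, $\Theta$ preserves the length of each of the two components of a vector. Every singular value $\lambda$ of $Df_t$ therefore satisfies $|\lambda-1|\le5m\sqrt{1+\lambda^2}$.
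\end{proof}

\section{Proof of Theorem 1}

\subsection{Evolution of $\Phi$ and a continuation criterion}

Medo\v s and Wang computed the evolution of $\log*\Omega$, and remarked that it allows a better pinching constant \cite[Remark 4]{mw}. We show that it has a good sign in a range that does not depend on $n$. Let $\II$ be the second fundamental form of $\Sigma_t$.

\begin{pro}\label{Phi}
Along a graphical flow, with $\tau=\max_j\tau_j$,
\[
\Box\Phi\le-\Big(1-\frac{\cosh2\tau}{3}\Big)|\II|^2-8\sum_j\tanh^2\tau_j .
\]
The coefficient in parentheses is positive when $e^\tau<1+\sqrt2$, and exceeds $1/4$ when $e^\tau\le2$.
\end{pro}

\begin{proof}
Put $\lambda_{2j-1}=e^{\tau_j}$, $\lambda_{2j}=e^{-\tau_j}$ and $i'=i-(-1)^i$. Let $h_{ijk}$ be the totally symmetric components of $\II$ in the orthonormal frame of $\Sigma_t$ determined by \eqref{svd}. In our normalization, \cite[Propositions 2 and 5, Corollary 6]{mw} state that $\Box\Phi=-\overline Q-8\sum_j\tanh^2\tau_j$, where
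\[
\overline Q=|h|^2-2\sum_k\sum_{i<j}(-1)^{i+j}\lambda_i\lambda_j(h_{i'ik}h_{j'jk}-h_{i'jk}h_{j'ik})
+\sum_k\Big(\sum_i(-1)^i\lambda_ih_{ii'k}\Big)^2 .
\]
Introduce the matrices $h_k=(h_{ijk})_{ij}$ and $Z_{ij}=(-1)^i\lambda_i\delta_{i'j}$. The middle term is $\sum_k[\tr(Zh_kZh_k)-(\tr Zh_k)^2]$, and the last is $\sum_k(\tr Zh_k)^2$. Thus
\[
\overline Q=|h|^2+\sum_k\tr(Zh_kZh_k).
\]
The symmetric part $Z_+$ of $Z$ has operator norm $\sinh\tau$, and the skew part $Z_-$ has operator norm $\cosh\tau$. The mixed traces vanish because $h_kZ_-h_k$ is skew. Therefore
\[
\overline Q=|h|^2+\langle(Z_+\otimes Z_+\otimes1)h,h\rangle+\langle(iZ_-\otimes iZ_-\otimes1)h,h\rangle .
\]
Let $S$ be any Hermitian matrix, with eigenvalues $s_a$. The components of $h$ in a unitary eigenbasis of $S$ are still symmetric, so
\[
\langle(S\otimes S\otimes1)h,h\rangle=\frac13\sum_{a,b,c}(s_as_b+s_bs_c+s_cs_a)|h_{abc}|^2\ge-\frac13\|S\|^2|h|^2 .
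\]
Here we used $xy+yz+zx\ge-1$ on $[-1,1]^3$, which need only be checked at the vertices. Taking $S=Z_+$ and $S=iZ_-$ gives $\overline Q\ge(1-\frac13\cosh2\tau)|h|^2$.
\end{proof}

The next lemma adapts the blow-up arguments of \cite{wa2}, \cite[\S3.3]{mw} and \cite{wh}.

\begin{lem}\label{continue}
Suppose the flow is graphical on $[0,\bar t)$, with $\bar t<\infty$, and every $f_t$ is $\Lambda$-pinched for a fixed $\Lambda<1+\sqrt2$. Then it continues as a graphical flow beyond $\bar t$.
\end{lem}

\begin{proof}
It is enough to bound $|\II|$. The flow then extends smoothly, the pinching passes to time $\bar t$, and being the graph of a diffeomorphism is an open condition.

If $|\II|$ is unbounded, rescale parabolically at points where it attains its maximum over all earlier times. A subsequence converges to a smooth flow $\Sigma'_t\subset\C^n\times\C^n$, $t\le0$, of entire $\Lambda$-Lipschitz graphs with $|\II|\le|\II|(0,0)=1$. On it $\Phi$ is bounded, and $\Box\Phi\le-\delta|\II|^2$ for some $\delta>0$.

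Let $\mathcal K$ be the backward heat kernel centred at $(0,0)$. By Huisken's monotonicity formula \cite{hu}, $\int\mathcal K\,d\mu$ is nonincreasing with limit $1$ at $t=0$, and
\[
\frac d{dt}\int\Phi\,\mathcal K\,d\mu\le-\delta\int|\II|^2\mathcal K\,d\mu .
\]
The Lipschitz bound makes $\int\mathcal K\,d\mu$ bounded. So $|t_j|\int|\II|^2\mathcal K\,d\mu\to0$ along some sequence $t_j\to-\infty$.

Write $|t_j|^{-1/2}\Sigma'_{t_j}$ as the graph of $u_j$. These graphs have Gaussian area at least $1$, so $u_j(0)$ is bounded, and then $D^2u_j\to0$ in $L^2_{\rm loc}$. A subsequence converges to an affine map, locally uniformly and in $W^{1,2}_{\rm loc}$. By dominated convergence the Gaussian areas have limit at most $1$. Hence $\int\mathcal K\,d\mu\equiv1$, and $\Sigma'_t$ shrinks self-similarly. Its curvature is bounded up to $t=0$, so it is flat. This contradicts $|\II|(0,0)=1$.
\end{proof}

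\begin{cor}\label{explicit}
If $\max\Phi<\log\sqrt2$ at $t=0$, then 1)--3) hold. This is the case if $f$ is $\Lambda$-pinched with $\log\Lambda<\arccosh2^{1/(2n)}$.
\end{cor}

\begin{proof}
While $\Phi<\log\sqrt2$ we have $\cosh\tau_j\le e^\Phi<\sqrt2$. This gives $e^{\tau_j}<1+\sqrt2$ and $\log\cosh\tau_j\le\tanh^2\tau_j$, so $\Box\Phi\le-8\Phi$. By the maximum principle and Lemma~\ref{continue}, the flow is graphical for all time and $\Phi\le e^{-8t}\log\sqrt2$. For large $t$, Theorem~\ref{MW} applies to $f_t$.
\end{proof}

\subsection{Evolution of pull-back tensors and gradient estimates}

We now use Hamilton's maximum principle for tensors \cite{ha}, in the spirit of \cite{sw,tw}. For a function $u$ on $P$ with values in a Euclidean space, let $T_u(v,e)=\langle u_v,u_e\rangle$. For a symmetric $2$-tensor $T$ put
\[
\cL T(v,v)=(\partial_tT-\Delta T)(v,v)+2T(\operatorname{Ric}v,v),
\]
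where $\operatorname{Ric}$ is the Ricci tensor of $\hat g$. Bochner's formula gives
\begin{equation}\label{bochner}
\cL T_u(v,v)=2\langle(\Box u)_v,u_v\rangle-2|\nabla^2u(v,\cdot)|^2 .
\end{equation}
If $T$ is initially positive definite and first acquires a null vector $v$ at some later time, then $\cL T(v,v)\le0$ there. The Ricci term vanishes on such a vector, so it never has to be estimated.

Let $\delta_0\le1/100$ be a positive absolute constant. It is fixed in the proof of Corollary~\ref{heat}, and the constants up to that point do not depend on it.

\begin{dfn}
Let $R\in(0,1]\cup\{\infty\}$, and let the flow be graphical up to the end of a time interval $I$. A smooth map $G:\C^{n+1}\to\C^{n+1}$ is a \emph{reference map of scale $R$} on $I$ if $\|D^2G\|\le R^{-1}$, $\|D^3G\|\le R^{-2}$, and at each point of $P\times I$:

(i) $|\nabla\varphi|\le1$, and $\zeta=w-G(z)$ satisfies $\|d\zeta\|\le\delta_0$;

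(ii) $\|DG(z)-U\|\le\delta_0$ and $|w-Uz|\le\delta_0$ for some unitary $U$, which may depend on the point.

In this situation we put $\kappa=1+N/R^2$.
\end{dfn}

\begin{pro}\label{tensors}
Let $G$ be a reference map and $v$ a unit vector. Then
\begin{align}
(\cL-2N)T_Y(v,v)&\ge-3b^2-C,\label{TY}\\
(\cL-2N)T_\zeta(v,v)&\le-b^2+C\kappa,\label{Tz}\\
|\nabla T_Y(v,v)|+|\nabla T_\zeta(v,v)|&\le C\delta_0(b+\sqrt\kappa).\label{gradT}
\end{align}
If $G$ is itself a unitary map, then also
\begin{equation}\label{Tzlin}
(\cL-2N)T_\zeta(v,v)\le-b^2+C\|d\zeta\|^2 .
\end{equation}
\end{pro}

\begin{proof}
Inequality \eqref{TY} follows from \eqref{bochner}, \eqref{boxY} and \eqref{basic}.

Put $\Pi=\Pi_{DG(z)}$, so that $d\zeta=\Pi\,dY$. By (i) and (ii), Lemma~\ref{flat} applies with $m=3\delta_0$. Hence $|\nabla\varphi|\le6\delta_0$, and $|x|\le|\Pi x|\le2|x|$ on $\cT^\perp$. By \eqref{ddY},
\begin{equation}\label{ddz}
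\nabla^2\zeta(v,e)=\Pi B(v,e)-(\langle v,e\rangle+\varphi_v\varphi_e)\Pi Y-D^2G(z_v,z_e).
\end{equation}
As a linear map of $e$, the last term has Hilbert--Schmidt norm at most $2\sqrt N/R$. Therefore
\begin{equation}\label{coercive}
b-C\sqrt\kappa\le|\nabla^2\zeta(v,\cdot)|\le2b+C\sqrt\kappa .
\end{equation}

Let $k$ run over an orthonormal frame. Then
\begin{equation}\label{boxz}
\Box\zeta=\Pi\,\Box Y+\sum_kD^2G(z_k,z_k).
\end{equation}
Differentiating and using \eqref{boxY}, we get
\[
(\Box\zeta)_v-N\zeta_v=\Pi\cE_v-D^2G(z_v,\Box z)+\sum_k\big[D^3G(z_v,z_k,z_k)+2D^2G(z_{vk},z_k)\big].
\]
By \eqref{basic} and the Cauchy--Schwarz inequality, the right side has length at most
\[
C\Big(b+1+\frac NR+\frac N{R^2}+\frac{\sqrt N}{R}(b+2)\Big)\le C(\sqrt\kappa\,b+\kappa).
\]
By \eqref{coercive}, $2|\nabla^2\zeta(v,\cdot)|^2\ge\frac32b^2-C\kappa$. Now \eqref{bochner} gives \eqref{Tz}.

Since $T_Y=\hat g+d\varphi\otimes d\varphi$, we have $\nabla_eT_Y(v,v)=2\varphi_v\nabla^2\varphi(v,e)$. Also $\nabla_eT_\zeta(v,v)=2\langle\zeta_v,\nabla^2\zeta(v,e)\rangle$. With \eqref{basic} and \eqref{coercive} this gives \eqref{gradT}.

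Finally let $G$ be unitary, and put $m=\|d\zeta\|$. By \eqref{vertical} and Lemma~\ref{flat}, $|\Pi Y|\le m$ and $|\nabla\varphi|\le2m$. So \eqref{ddz} gives $|\nabla^2\zeta(v,\cdot)|\ge b-2m$, while $|(\Box\zeta)_v-N\zeta_v|=|\Pi\cE_v|\le C(b+m)$. Inequality \eqref{Tzlin} follows from \eqref{bochner}.
\end{proof}

Let $\cP_{s,t}$ be the solution operator of $\Box u=0$ on $P$, from time $s$ to time $t$.

\begin{cor}\label{heat}
Suppose there is a reference map on $[s,t]$. For every smooth $u_0$ on $P$ with values in a Euclidean space,
\begin{align}
\sup\|d\cP_{s,t}u_0\|&\le2e^{(C\kappa-N)(t-s)}\sup\|du_0\|,\label{lip}\\
\sup\|d\cP_{s,t}u_0\|&\le C(t-s)^{-1/2}\sup|u_0|\qquad\text{if }\kappa(t-s)\le1.\label{smooth}
\end{align}
\end{cor}

\begin{proof}
Pairing with constant unit vectors reduces both claims to a real-valued solution $u$. Put $\gamma=T_Y-4T_\zeta$. Then $\frac12\hat g\le\gamma\le2\hat g$, and by Proposition~\ref{tensors}
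\[
(\cL-2N)\gamma(v,v)\ge b^2-C\kappa,\qquad|\nabla\gamma(v,v)|\le C\delta_0(b+\sqrt\kappa).
\]
Also $\cL T_u\le0$ by \eqref{bochner}.

For $K>2\sup|\nabla u_0|^2$, the tensor $T=Ke^{2(C_1\kappa-N)(t-s)}\gamma-T_u$ is positive at time $s$. If $C_1$ is large, then $\cL T>0$. So $T$ stays positive, which proves \eqref{lip}.

For \eqref{smooth}, assume $|u|\le1$. Since $\Box(2-u^2)=2|\nabla u|^2$,
\[
\cL\big((2-u^2)\gamma\big)(v,v)\ge b^2-C\kappa+|\nabla u|^2-C\delta_0|\nabla u|(b+\sqrt\kappa).
\]
Fix $\delta_0$ so that the last coefficient $C\delta_0$ is at most $1/2$. The right side is then at least $\frac12|\nabla u|^2-C\kappa$. On the other hand $\cL((t-s)T_u)(v,v)\le|\nabla u|^2$. Hence, for large $C_2$,
\[
T=2e^{C_2\kappa(t-s)}(2-u^2)\gamma-(t-s)T_u
\]
satisfies $\cL T>0$. It is positive at time $s$, so $(t-s)|\nabla u|^2\le8e^{C_2\kappa(t-s)}$.
\end{proof}

\subsection{Control of the pinching for one unit of time}

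The unitary maps $U(x,r)$ of Lemma~\ref{approx} may turn through a large angle as $r\to0$. So $F$ need not be $C^1$-close to any one unitary map. We show that at time $t$ the flow has erased the scales below $\sqrt t$.

\begin{pro}\label{short}
Let $f$ be $e^\epsilon$-pinched, where $0<\epsilon<1$ and $\vartheta=\epsilon\log(N/\epsilon)$ is below a small absolute constant. Then the flow is graphical on $[0,t_1]$, where $t_1=(\epsilon/N)^2$, and $f_t$ is $e^{C\vartheta}$-pinched there. Moreover there is a constant unitary map $U$ such that, at time $t_1$,
\[
|\nabla\varphi|\le1,\qquad\|d(w-Uz)\|\le C\vartheta .
\]
\end{pro}

\begin{proof}
Put $\rho=\epsilon/N$, $\zeta^r=w-F^r(z)$ and
\[
m(t)=\sup_P\|d\zeta^{\sqrt t}(\cdot,t)\| .
\]
Since $F^r\to F$ in $C^1$ near $\Sp$ as $r\to0$, the function $m$ is continuous and $m(0)=0$. Let $0<t_*\le t_1$, and suppose that on $[0,t_*]$ the flow is graphical and
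\begin{equation}\label{boot}
|\nabla\varphi|\le1,\qquad m\le\delta_0/2 .
\end{equation}
We shall improve both bounds at time $t_*$.

For $0<r\le1$, formula \eqref{boxz}, together with \eqref{basic} and Lemma~\ref{approx}(a), gives
\begin{equation}\label{source}
|\Box\zeta^r|\le CN/r .
\end{equation}
At $t=0$ we have $|\zeta^r|\le Cr\sqrt N$. Apply the maximum principle to each component on $[0,r^2]$. This gives
\begin{equation}\label{C0}
|\zeta^{\sqrt t}(\cdot,t)|\le CN\sqrt t,\qquad|w-F(z)|\le CN\sqrt t\le C\epsilon\qquad(t\le t_*).
\end{equation}

Now fix one scale well below $\sqrt{t_*}$ and one well above it:
\[
r=\rho\sqrt{t_*},\qquad R=\sqrt{t_*}/\rho\le1 .
\]
By Lemma~\ref{approx}(b),
\begin{equation}\label{scales}
\|DF^s-DF^R\|\le C\vartheta\qquad\text{for }r\le s\le R .
\end{equation}
Hence $\|d\zeta^R\|\le\delta_0/2+C\vartheta$ on $I=[r^2,t_*]$. By Lemma~\ref{approx}(c) and \eqref{C0}, the unitary map $U=U(z,R)$ satisfies
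\begin{equation}\label{localU}
\|DF^R(z)-U\|+|w-Uz|\le C\vartheta .
\end{equation}
So for small $\vartheta$, $F^R$ is a reference map of scale $R$ on $I$. Moreover $\kappa t_*=t_*+N\rho^2\le1$.

By Duhamel's formula,
\[
\zeta^R(t_*)=\cP_{r^2,t_*}\big(F^r(z)-F^R(z)\big)+\cP_{r^2,t_*}\zeta^r+\int_{r^2}^{t_*}\cP_{s,t_*}(\Box\zeta^R)\,ds .
\]
Estimate the first term by \eqref{lip} and \eqref{scales}, the second by \eqref{smooth} and \eqref{C0}, and the third by \eqref{smooth} and \eqref{source}. The result is
\begin{equation}\label{improved}
\|d\zeta^R(t_*)\|\le C\vartheta+\frac{CNr}{\sqrt{t_*}}+\frac{CN\sqrt{t_*}}{R}\le C\vartheta+CN\rho\le C\vartheta .
\end{equation}
By \eqref{scales} again, $m(t_*)\le C\vartheta$. By \eqref{localU}, \eqref{improved} and Lemma~\ref{flat}, $|\nabla\varphi|\le C\vartheta$ and $\tau_j\le C\vartheta$ at time $t_*$.

For small $\vartheta$ both inequalities in \eqref{boot} are therefore strict, and $f_{t_*}$ is $2$-pinched. By continuity and Lemma~\ref{continue}, all these estimates hold up to $t_1$. At $t_*=t_1$ we have $R=1$. By Lemma~\ref{approx}(a) and (c), $\|DF^1(z)-U(0,1)\|\le C\vartheta$ for all $z\in\Sp$. So \eqref{improved} gives the last claim, with $U=U(0,1)$.
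\end{proof}

\begin{pro}\label{unit}
Suppose the flow is graphical on $[0,s]$. Suppose that at time $s$ we have $|\nabla\varphi|\le1$ and $\|d(w-Uz)\|\le m$, where $U$ is a constant unitary map and $m>0$ is below a small absolute constant. Then on $[s,s+1]$ the flow is graphical, $U$ is a reference map of scale $\infty$, and $f_t$ is $e^{Cm}$-pinched.
\end{pro}

\begin{proof}
Put $\zeta=w-Uz$, $q(t)=2me^{C_3(t-s)}$ and $T=q^2T_Y-T_\zeta$. The constant $C_3$ is chosen below, and $m$ is then taken so small that $2q(s+1)\le\delta_0$. At time $s$ the tensor $T$ is positive.

As long as $T\ge0$ and $|\nabla\varphi|\le1$, \eqref{vertical} gives $|\zeta|\le\|d\zeta\|\le\sqrt2\,q$. So $U$ is a reference map. Lemma~\ref{flat} gives $|\nabla\varphi|\le3q<1$ and $\tau_j\le\min\{Cq,\log2\}$. In view of Lemma~\ref{continue}, it remains to exclude a first null vector of $T$. At a unit null vector $v$, \eqref{TY} and \eqref{Tzlin} give
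\[
\cL T(v,v)=(\cL-2N)T(v,v)\ge2C_3q^2-q^2(3b^2+C)+b^2-Cq^2 .
\]
Since $3q^2\le1$, this is positive for a large absolute constant $C_3$, a contradiction.
\end{proof}

\subsection{Long-time existence and convergence}

So far we know only that $\Phi\le Cnm^2$, which is too weak for Corollary~\ref{explicit}. The pointwise decay rate in Proposition~\ref{Phi} is of order one. The integral decay rate is of the order of the Einstein constant.

\begin{lem}\label{decay}
While the flow is graphical and $f_t$ is $2$-pinched,
\[
\frac d{dt}\int_{\Sigma_t}(e^\Phi-1)\,d\mu\le-cn\int_{\Sigma_t}(e^\Phi-1)\,d\mu .
\]
\end{lem}

\begin{proof}
By Proposition~\ref{Phi}, $\Box e^\Phi\le-e^\Phi(\frac14|\II|^2+|\nabla\Phi|^2)$. Also $\partial_td\mu=-|H|^2d\mu$. So it suffices to prove, for a fixed $2$-pinched $f$, that
\begin{equation}\label{poincare}
n\int(e^\Phi-1)\,d\mu\le C\int e^\Phi(|\II|^2+|\nabla\Phi|^2)\,d\mu .
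\end{equation}
We compute on $(M,g)$. The metric of the graph lies between $g$ and $5g$, so this changes norms of tensors only by absolute factors.

Let $S=\frac12(Df+J\,Df\,J)$ be the antilinear part of $Df$, a section of $T^*M\otimes f^*TM$. By \eqref{svd}, $|S|^2=2\sum_j\sinh^2\tau_j$, so $c\Phi\le|S|^2\le C\Phi$. Since $\II$ is the normal part of $(0,\nabla Df)$, we have $|\nabla S|\le|\nabla Df|\le C|\II|$.

On $TM$ the curvature satisfies $\sum_j\mathrm{Rm}(a_j,Ja_j)=\pm4(n+1)J$, with a sign that depends on conventions. The same identity holds on $f^*TM$, because \eqref{svd} gives $Df(a_j)\wedge Df(Ja_j)=\tilde a_j\wedge J\tilde a_j$. Hence
\[
\sum_j\mathrm{Rm}(a_j,Ja_j)S=\pm4(n+1)(JS-SJ)=\pm8(n+1)JS .
\]
For the $1$-form $\alpha=\langle\nabla S,JS\rangle$ it follows that
\[
\operatorname{div}(\alpha\circ J)=\sum_jd\alpha(a_j,Ja_j)=\pm8(n+1)|S|^2+2\sum_j\langle J\nabla_{a_j}S,\nabla_{Ja_j}S\rangle .
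\]
Multiply by a smooth function $\chi\ge0$ and integrate by parts:
\[
8(n+1)\int\chi|S|^2\,dv\le\int\big(\chi|\nabla S|^2+|\nabla\chi||S||\nabla S|\big)\,dv .
\]
Take $\chi=2^ne^{2\Phi}/(1+\Phi)$. Then $|\nabla\chi|\le2\chi|\nabla\Phi|$ and $|S|\le C(1+\Phi)$. Since $d\mu=2^ne^\Phi dv$, we obtain
\[
n\int\frac{\Phi e^\Phi}{1+\Phi}\,d\mu\le C\int e^\Phi\big(|\II|^2+|\nabla\Phi||\II|\big)\,d\mu .
\]
Now \eqref{poincare} follows from $e^\Phi-1\le e^\Phi\min\{\Phi,1\}\le2\Phi e^\Phi/(1+\Phi)$.
\end{proof}

\begin{pro}\label{small}
Under the hypotheses of Proposition~\ref{unit}, with $m$ below a possibly smaller absolute constant, $\Phi\le Cm^2$ at time $s+1$.
\end{pro}

\begin{proof}
On $[s,s+1]$ we have $0\le e^\Phi-1\le K$, where $K=e^{Cnm^2}-1$. The volume of $\Sigma_t$ therefore lies between $2^n\mathrm{Vol}(M)$ and $(1+K)2^n\mathrm{Vol}(M)$.

Let $u$ solve $\Box u=0$ on $\Sigma_t$, with $u=e^\Phi-1$ at time $s+\frac12$. Since $e^\Phi$ is a subsolution, $e^\Phi-1\le u\le K$. The integral $\int u\,d\mu$ is nonincreasing. So Lemma~\ref{decay}, applied on $[s,s+\frac12]$, gives
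\[
\min u(\cdot,s+1)\le e^{-cn}K(1+K).
\]
The lift of $u$ to $P$ also solves the heat equation. Apply \eqref{smooth} on $[s+\frac12,s+\frac34]$ and \eqref{lip} on $[s+\frac34,s+1]$, with $\kappa=1$. This gives $|\nabla u|\le Ce^{-N/4}K$ at time $s+1$. The diameter of $\Sigma_{s+1}$ is at most $C$. Hence, at that time,
\[
\Phi\le u\le Ce^{-cn}K(1+K)\le Cm^2\,n\,e^{(Cm^2-c)n}.
\]
For small $m$ the last expression is at most $Cm^2$, uniformly in $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $\log\Lambda<\arccosh2^{1/(2n)}$, use Corollary~\ref{explicit}. Otherwise $f$ is $e^\epsilon$-pinched with $\epsilon=c/\log n$. For small $c$ we have $\vartheta=\epsilon\log(N/\epsilon)\le C\sqrt c$ for all $n\ge2$. Proposition~\ref{short} then gives the hypotheses of Proposition~\ref{unit}, with $s=t_1$ and $m=C\vartheta$. So the flow is graphical on $[0,t_1+1]$. By Proposition~\ref{small}, $\Phi\le C\vartheta^2<\log\sqrt2$ at time $t_1+1$. Corollary~\ref{explicit}, applied to $f_{t_1+1}$, completes the proof.
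\end{proof}

\begin{rem}
The logarithm enters only through Lemma~\ref{approx} and Proposition~\ref{short}. Propositions~\ref{unit} and~\ref{small} with $s=0$ show that 1)--3) hold whenever $\sup\|DF-U\|\le c$ for some unitary $U$. In this sense the flow attracts a $C^1$-neighbourhood of the biholomorphic isometries whose size does not depend on $n$.
\end{rem}

\section{Proof of Theorem 2}

\subsection{Symplectomorphisms that commute with $O(n+1)$}

Every point of $\cp^n$ can be written as $[z]$ with
\[
z=\sqrt{\tfrac{1+r}2}\,e_1+i\sqrt{\tfrac{1-r}2}\,e_2,\qquad r=\sin\beta,\quad0\le\beta\le\tfrac\pi2,
\]
where $e_1,e_2\in\R^{n+1}$ are orthonormal. Here $r=|\sum_jz_j^2|$, so $\{\beta=0\}$ is a quadric and $\{\beta=\pi/2\}$ is $\mathbb{RP}^n$. The level sets of $\beta$ are the orbits of $O(n+1)$. Up to a constant factor, the moment map of this action is
\[
\mathbf m[z]=2\operatorname{Re}z\wedge\operatorname{Im}z=\cos\beta\;e_1\wedge e_2 .
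\]
For $\beta<\pi/2$ let $O_\psi$ be the rotation through the angle $\psi$ in the oriented plane $e_1\wedge e_2$. The projective line through $[e_1]$ and $[e_2]$ is a round sphere. On it $\beta$ is the polar angle from $[e_1+ie_2]$, and $O_\psi$ adds $2\psi$ to the longitude.

Let $\psi(\beta)$ be smooth, constant near $0$ and zero near $\pi/2$. Then
\begin{equation}\label{twist}
f[z]=[O_{\psi(\beta)}z]
\end{equation}
is the time-one map of a smooth Hamiltonian that depends only on $|\mathbf m|$. In particular it is a symplectomorphism commuting with $O(n+1)$.

Conversely, a symplectomorphism commuting with $O(n+1)$ changes $\mathbf m$ by an invariant constant, which must be zero. For $0<\beta<\pi/2$ the fibres of $\mathbf m$ are the circles $\{[O_\psi z]\}$. So on this set the map has the form \eqref{twist}.

The flow preserves symmetries. While it is graphical, it is therefore described by a smooth real function $\psi(\beta,t)$, or by the \emph{profile curves}
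\[
\mathcal C_t=\{(r\cos\psi,\ r\sin\psi,\ \cos\beta):\ 0<\beta<\pi/2,\ \psi=\psi(\beta,t)\}
\]
in the unit sphere $S^2$. The following reduction is of the type introduced by Hsiang and Lawson \cite{hl}; see \cite{fkw} for Lagrangian flows.

\begin{lem}\label{reduce}
(a) For the map \eqref{twist},
\[
\max_j\tau_j\le\max\Big\{\Big|r\frac{d\psi}{dr}\Big|,\ \frac12\log\frac{1+r}{1-r}\Big\}.
\]

(b) Multiply time by a suitable absolute constant. While the flow is graphical, $\mathcal C_t$ has normal velocity
\begin{equation}\label{csf}
\vec k-(\nabla\log W)^\perp,\qquad W=r\,(1-r^2\cos^2\psi)^{(n-1)/2},
\end{equation}
where $\vec k$ is its geodesic curvature vector in $S^2$.
\end{lem}

\begin{proof}
The tangent space at $[z]$ is the orthogonal sum of the tangent plane of the projective line above and the planes $\C\nu$. Here $\nu$ runs over an orthonormal basis of the complement of $e_1,e_2$ in $\R^{n+1}$. On the line, $Df$ is a shear of size $2r\,d\psi/d\beta$, so $\sinh\tau=|r\,d\psi/d\beta|\le|r\,d\psi/dr|$.

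Let $a$ lie in the real span of $e_1,e_2$. The Killing field $a\wedge\nu$ has the value $(a\cdot z)\nu$ at $z$ and $(a\cdot O_\psi z)\nu$ at $O_\psi z$, where the dot is the complex bilinear product. By equivariance, $Df$ sends the first value to the second. Each of the quadratic forms $|a\cdot z|^2$ and $|a\cdot O_\psi z|^2$ in $a$ has eigenvalues $(1\pm r)/2$. This proves (a).

For (b), consider the invariant submanifold $\mathcal Z$ of all pairs $([z],[O_\psi z])$ with $0<\beta<\pi/2$ and $\psi\in\R/\pi\mathbb Z$. Write the longitudes of the two points as $\phi-\psi$ and $\phi+\psi$. On pairs in a fixed line, the product metric is an absolute multiple of $d\beta^2+r^2d\psi^2+r^2d\phi^2$. So the orbit space of $\mathcal Z$ carries that multiple of the round metric $d\beta^2+r^2d\psi^2$.

The tangent space of an orbit is spanned by $\partial_\phi$ and the fields $a\wedge\nu$. The sum of the two quadratic forms above has eigenvalues $1\pm r\cos\psi$. Hence the volume of the orbit is a constant multiple of $W$. Over $0<\beta<\pi/2$ every $\Sigma_t$ lies in $\mathcal Z$. So $H$ is tangent to $\mathcal Z$, and equals the mean curvature of $\Sigma_t$ as an invariant hypersurface of $\mathcal Z$. The first variation of $\int W\,ds$ now gives \eqref{csf}.
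\end{proof}

\subsection{Failure of the graphical condition for large $n$}

On $S^2$ use the coordinates $(\chi,\ell)$ given by $(\sin\chi,\cos\chi\sin\ell,\cos\chi\cos\ell)$. Then
\[
-\nabla\log W=(n-1)\tan\chi\,\partial_\chi-\nabla\log r .
\]
The first term is a strong drift away from the great circle $\chi=0$. A point carried by this drift cannot meet the curve quickly.

\begin{lem}\label{avoid}
Let $p(t)=(\chi_0(t),\ell_0)$, where $\sin\chi_0(t)=e^{(n-1)t}\sin\chi_0(0)$ and $0<\ell_0\le1/10$. Put $D=(\chi-\chi_0)^2+(\ell-\ell_0)^2$. Suppose $D\ge\varrho^2$ on $\mathcal C_0$, where $0<\varrho\le\ell_0/2$. Then $p(t)\notin\mathcal C_t$ as long as the flow is graphical, $|\chi_0(t)|\le1/10$ and $t\le c\varrho^2$.
\end{lem}

\begin{proof}
The set $\{D\le\varrho^2\}$ is a compact subset of $\{0<\beta<\pi/2\}$. On it $r\ge\ell_0/3$, so $|\nabla D||\nabla\log r|\le C$. Also $\|\nabla^2D\|\le C$. At a minimum of $D|_{\mathcal C_t}$ in this set, $\nabla D$ is normal to the curve and $\langle\nabla D,\vec k\rangle\ge-C$. Since $\chi_0'=(n-1)\tan\chi_0$, the derivative of $D$ along the normal motion is there at least
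\[
2(n-1)(\chi-\chi_0)(\tan\chi-\tan\chi_0)-C\ge-C .
\]
Hence $D\ge\varrho^2-Ct$ on $\mathcal C_t$.
\end{proof}

We now prove the asymptotic bound in Theorem~\ref{sharp}, regarding $\psi$ as a function of $r$. Fix $0<\eta<\pi/8$, let $n$ be large, and put
\[
r_1=\frac{\log n}{\sqrt n},\qquad r_2=\frac1{(\log n)^2}.
\]
Choose a smooth $\psi$ with $\psi=\frac\pi2+2\eta$ for $r\le2r_1$, with $\psi=0$ for $r\ge r_2$, and with
\[
\Big|r\frac{d\psi}{dr}\Big|\le\frac{\pi/2+3\eta}{\log(r_2/2r_1)}=\frac{\pi+6\eta+o(1)}{\log n}.
\]
The map \eqref{twist} is the identity for $r\ge r_2$. By Lemma~\ref{reduce}(a) it is $\Lambda$-pinched with $\log\Lambda=(\pi+6\eta+o(1))/\log n$. Suppose its flow is graphical up to time $\log n/n$.

Let $p_1(t)$ and $p_2(t)$ move as in Lemma~\ref{avoid}, starting from
\[
(r,\psi)=(r_1,\tfrac\pi2+\eta)\qquad\text{and}\qquad(r,\psi)=(2r_2,\tfrac\pi2).
\]
The point $p_2$ lies on $\chi=0$ and does not move. The first Cartesian coordinate of $p_1(t)$ is $-e^{(n-1)t}r_1\sin\eta$, and its second is positive. So its angle $\psi$ stays in $(\pi/2,\pi)$, and it first reaches $r=2r_2$ at a time $t_*\le\log n/n$.

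Both points satisfy the hypothesis of Lemma~\ref{avoid} with $\varrho=c\eta r_1$. For large $n$, $t_*$ is much smaller than $\varrho^2=c^2\eta^2(\log n)^2/n$. Thus neither point meets $\mathcal C_t$ for $t\le t_*$.

It follows that the difference between $\psi(r(p_i(t)),t)$ and the angle of $p_i(t)$ keeps its initial sign. That sign is positive for $p_1$ and negative for $p_2$. At time $t_*$ we obtain both $\psi(2r_2,t_*)>\pi/2$ and $\psi(2r_2,t_*)<\pi/2$, a contradiction. So $\log\Lambda_*(n)\le(\pi+6\eta+o(1))/\log n$, and $\eta$ was arbitrary.

\subsection{Failure of the graphical condition for every $n\ge2$}

Fix a closed interval $I\subset(0,\pi/2)$. Let $\beta_0(s)$ be smooth and nondecreasing on $[0,\pi/2]$, equal to $s$ near both ends, with $\beta_0'=0$ exactly on $I$. Let $\psi_0(s)$ be smooth, constant near $0$ and zero near $\pi/2$, with $\psi_0'\ne0$ on $I$ and $\psi_0(I)=[\pi/4,3\pi/4]$.

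For $0\le\eta\le1$, the curve $(\beta,\psi)=((1-\eta)\beta_0(s)+\eta s,\ \psi_0(s))$ sweeps out a compact invariant submanifold $\Sigma^\eta$. It depends smoothly on $\eta$, and for $\eta>0$ it is the graph of a map \eqref{twist}. The normally parametrized flows of the $\Sigma^\eta$ exist on a common time interval, and depend continuously on $\eta$ in $C^\infty$.

Suppose these flows are graphical for all $\eta>0$. Then they satisfy \eqref{csf} and $\partial_s\beta>0$. So for $s$ near $I$ and small $t$, the flow of $\Sigma^0$ satisfies \eqref{csf} and $\partial_s\beta\ge0$. At $t=0$ we have $\partial_s\beta=0$ on $I$, so $\partial_t\beta$ must be nondecreasing on $I$. But there \eqref{csf} gives
\[
\partial_t\beta=-2\cot\beta+(n-1)\frac{r\cos\beta\,\cos^2\psi_0}{1-r^2\cos^2\psi_0},
\]
with $\beta$ and $r$ constant. The last term is positive at the ends of $I$ and zero where $\psi_0=\pi/2$. This is a contradiction. So 1) or 2) fails for some symplectomorphism. Every symplectomorphism is $\Lambda$-pinched for some $\Lambda$, and hence $\Lambda_*(n)<\infty$. This completes the proof of Theorem~\ref{sharp}.\qed

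\section{Appendix}

\subsection{Proof of Lemma~\ref{approx}}

We first show that every $e^\epsilon$-bi-Lipschitz bijection $F$ of a Euclidean space, with $0<\epsilon\le1$, satisfies
\begin{equation}\label{mid}
\Big|F\Big(\frac{x+y}2\Big)-\frac{F(x)+F(y)}2\Big|\le8\epsilon|x-y| .
\end{equation}
We use the reflection trick from the proofs of the Mazur--Ulam theorem in \cite{va,ni}. Fix $x,y$ and call the left side $\operatorname{def}(F)$. Trivially $\operatorname{def}(F)\le\frac12e^\epsilon|x-y|$. The map $\tilde F(p)=F^{-1}(F(x)+F(y)-F(p))$ is an $e^{2\epsilon}$-bi-Lipschitz bijection that exchanges $x$ and $y$. It satisfies $\operatorname{def}(\tilde F)\ge2e^{-\epsilon}\operatorname{def}(F)$. Iterating $k$ times gives
\[
2^ke^{-2^k\epsilon}\operatorname{def}(F)\le\tfrac12e^{2^k\epsilon}|x-y| .
\]
Choosing $k$ with $\frac12<2^k\epsilon\le1$ gives \eqref{mid}.

\emph{Part (a).} The first two bounds follow from the Lipschitz bound on $F$. For a unit vector $v$ write $\Gamma=\Gamma_1v+\Gamma'$ with $\Gamma'\perp v$, and put $y=x+r\Gamma'$. The function $\Gamma_1^2-1$ is even and has mean zero, so
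\[
D^2F^r(x)(v,v)=\frac1{r^2}\,\mathbb E\Big[(\Gamma_1^2-1)\Big(\frac{F(y+r\Gamma_1v)+F(y-r\Gamma_1v)}2-F(y)\Big)\Big].
\]
By \eqref{mid} and polarization, $\|D^2F^r\|\le C\epsilon/r$. For bounded $u$ we have $|\partial_vu^r|=r^{-1}|\mathbb E[\Gamma_1u(x+r\Gamma)]|\le r^{-1}\sup|u|$. Since $F^r=(F^{r/\sqrt2})^{r/\sqrt2}$, the bound on $D^3F^r$ follows.

\emph{Part (b).} Fix a unit vector $v$ and put $q(x,\rho)=(F(x+\rho v)-F(x))/\rho$. By \eqref{mid},
\begin{equation}\label{dyadic}
|q(x,2\rho)-q(x,\rho)|\le C\epsilon .
\end{equation}
The pairs $(x+\rho v,y)$ and $(x,y+\rho v)$ have the same midpoint. So \eqref{mid} also gives $|q(x,\rho)-q(y,\rho)|\le C\epsilon$ when $|x-y|\le\rho$. For general $x$ and $y$, double $\rho$ until it exceeds $|x-y|$. This gives
\[
|q(x,\rho)-q(y,\rho)|\le C\epsilon\log(2+|x-y|/\rho).
\]
Let $r/2\le\rho\le r$. By (a), $DF^r(x)v$ is within $C\epsilon$ of the difference quotient $\mathbb E\,q(x+r\Gamma,\rho)$ of $F^r$. By Jensen's inequality, $\mathbb E\log(2+2|\Gamma|)\le C\log N$. Hence
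\begin{equation}\label{quot}
|DF^r(x)v-q(x,\rho)|\le C\epsilon\log N\qquad(r/2\le\rho\le r).
\end{equation}
Apply this to $r$ and to $s$, each time with $\rho$ a power of $2$, and join the two values of $\rho$ by \eqref{dyadic}. This proves (b).

\emph{Part (c).} Put $L=DF^r(x)$ and $\eta=\epsilon\log N$. Since $e^{-\epsilon}\le|q|\le e^\epsilon$, \eqref{quot} gives $\|L^*L-1\|\le C\eta$.

Let $J$ be multiplication by $i$. The action $\mathcal A(\gamma)=\frac12\oint\langle J\gamma,\gamma'\rangle$ of closed Lipschitz curves is preserved by $F$, and
\[
\mathcal A(\gamma_1)-\mathcal A(\gamma_2)=\frac12\oint\langle J(\gamma_1-\gamma_2),\gamma_1'+\gamma_2'\rangle .
\]
Let $u,v$ be orthonormal, and let $\gamma(\theta)=x+r(u\cos\theta+v\sin\theta)$. Take $\gamma_1=F\circ\gamma$ and $\gamma_2=F(x)+L(\gamma-x)$. Both have length at most $Cr$, and $|\gamma_1-\gamma_2|\le C\eta r$ by \eqref{quot}. Their actions are $\pi r^2\langle Ju,v\rangle$ and $\pi r^2\langle JLu,Lv\rangle$. Hence $\|L^*JL-J\|\le C\eta$.

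The two estimates on $L$ give $\|JL-LJ\|\le C\eta$. So $L$ is within $C\eta$ of its complex-linear part $\frac12(L-JLJ)$. That part is within $C\eta$ of the unitary factor $U$ in its polar decomposition.

Finally let $x\ne0$ and $v=x/|x|$. By homogeneity $q(x,r)=F(x)/|x|$, so \eqref{quot} gives $|F(x)-Ux|\le C\eta|x|$.\qed

\end{document}
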